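\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Cx}{\tilde{C}}
\newcommand{\vtheta}{\boldsymbol{\theta}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\vdelta}{\boldsymbol{\delta}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\price}{\textbf{\upshape price}}
\newcommand{\cost}{\textbf{\upshape cost}}
\newcommand{\buy}{\textbf{\upshape buy}}
\newcommand{\rootnode}{\mathit{root}}
\newcommand{\level}{\mathit{level}}
\newcommand{\prc}{\mathit{prec}}
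\newcommand{\nvals}{n_{\mathit{vals}}}

\title{Log-time Interval Markets via Conditional Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dud\'ik, Wang, Pennock and Rothschild showed that two market makers can trade
\emph{interval securities} in logarithmic time: the logarithmic market scoring
rule (LMSR), and a multi-resolution market maker that is arbitrage-free and whose
loss can be bounded independently of the outcome's precision. We give one short
proof of all these guarantees. Both markets are stored as a binary tree of
conditional prices. A trade applies the two-outcome LMSR update at the nodes on
two search paths, and a telescoping sum shows that the result is correct. The
markets differ only in the shape of the tree and the liquidity used at each node.
In particular, the multi-resolution market needs no arbitrage removal, and its
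exact worst-case loss can be read off from the argument.
\end{abstract}

\section{Introduction}

Suppose that a town wants to forecast how high its river will rise next spring.
It can open a market in \emph{interval securities}: a trader names a range, say
4.10 to 4.85 meters, and buys shares worth \$1 each if the peak lands there. An
\emph{automated market maker} must quote a price for every such range and revise
its quotes after every trade. Since traders choose their own endpoints, there are
far too many outcomes to update one by one.

Dud\'ik, Wang, Pennock and Rothschild~\cite{DWPR21} solved this problem for two
market makers. They implemented Hanson's \emph{logarithmic market scoring rule}
(LMSR)~\cite{Hanson03,Hanson07} in time logarithmic in the number of traded
endpoints, using a balanced tree of share counts and partial normalization
constants. They also introduced a \emph{multi-resolution linearly constrained
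market maker} (LCMM), which runs one LMSR per resolution and couples them by the
method of~\cite{DLP12}. It takes time linear in the bit length of the endpoints
and admits a constant loss bound. Most of the work in their analysis goes into
this second market. A purchase makes the resolutions disagree, and their
algorithm reconciles them level by level through explicitly computed arbitrage
trades. Hossain, Wang and Yu~\cite{HWY24} later related LMSR to range queries and
extended both designs to other set systems. Their multi-resolution markets also
rely on local arbitrage removal.

In this paper, we reprove the guarantees of~\cite{DWPR21} without letting the
resolutions disagree in the first place. We store a single probability
distribution, recording at each tree node its probability given its parent. The
proof then has two steps. Lemma~\ref{lem:tel} says that two-outcome LMSR updates
telescope along every path of the tree, whatever liquidity each node uses. With
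equal liquidities, this settles LMSR. Lemma~\ref{lem:score} says that the
multi-resolution LCMM pays traders a weighted sum of logarithmic scores. After an
exchange of summations, this is the same telescoping sum, with each node using
the total liquidity of the levels below it.

The ingredients have a history. Describing a market by a scoring rule is due to
Hanson~\cite{Hanson03}, and the translation to cost functions is developed
in~\cite{CP07,ACV13}. Bhaskara et al.~\cite{BFLP23} show that market makers
running in parallel add their scoring rules; Lemma~\ref{lem:score} is an instance
of that principle. LMSR prices have been stored as conditional probabilities in
graphical models~\cite{CGP08,Laskey18}. Our recursion is that of the \emph{nested
logit} model~\cite{McFadden78}, and our exchange of summations is the pointwise
form of the nested-entropy identity used in~\cite{MMRZ22,MS24}. What we add is
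the observation that the multi-resolution LCMM is exactly such a nested model,
along with the resulting common algorithm and proof. We use none of these works
as a black box. The only result we import is AVL rebalancing, which is also used
in~\cite{DWPR21} and is needed only for LMSR.

Our Theorems 1--6 correspond to Theorems 1--6 of~\cite{DWPR21}. The cost
functions, and hence all quotes and charges, are the same, as are the worst-case
running times. Where the original statements name particular procedures, we
substitute simpler ones. The two lemmas are proved in the text leading up to
them, and Appendix~\ref{app} deduces the theorems.

\section{Formal Setting}

We begin with cost functions and their scores, and then turn to interval markets.

\subsection{Cost Functions and Scores}

Fix a finite outcome set $\Omega$ and finitely many securities, whose payoffs in
outcome $\omega$ form the vector $\vphi(\omega)$. A \emph{bundle} $\vdelta$ of
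securities pays $\vdelta\cdot\vphi(\omega)$. The \emph{state} $\vtheta$ is the
sum of the bundles sold, initially $\vzero$. A market maker with \emph{cost
function} $C$ charges $C(\vtheta+\vdelta)-C(\vtheta)$ for $\vdelta$ and quotes
the prices $\nabla C(\vtheta)$. Prices are \emph{coherent} if they equal
$\E_\mu[\vphi]$ for some distribution $\mu$ on $\Omega$. The market is
\emph{arbitrage-free} if no purchase guarantees a profit. Its \emph{worst-case
loss} is the supremum of $\vtheta\cdot\vphi(\omega)-C(\vtheta)+C(\vzero)$ over
all $\vtheta$ and $\omega$.

From now on, all distributions have full support. Given a function
$S(\mu,\omega)$, we say that $\vtheta$ \emph{matches} $\mu$ with \emph{offset}
$\gamma\in\R$ if
\begin{equation}\label{eq:match}
  \vtheta\cdot\vphi(\omega)=\gamma+S(\mu,\omega)
  \qquad\text{for all }\omega\in\Omega.
\end{equation}

\begin{definition}[Score]
$S$ is a \emph{score for} $C$ if Eq.~\eqref{eq:match} always implies
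$C(\vtheta)=\gamma$ and $\nabla C(\vtheta)=\E_\mu[\vphi]$.
\end{definition}

A score lets us keep $\mu$ and forget $\vtheta$. Indeed, let $\vtheta$ match
$\mu$, and let a \emph{share} of an event $I\subseteq\Omega$ mean any bundle
whose payoff is the indicator $1_I$. Its price is $\mu(I)$. To sell $s$ shares,
it is enough to find a distribution $\mu'$ and a number $c$ that solve the
\emph{trade equation}
\begin{equation}\label{eq:trade}
  S(\mu',\omega)-S(\mu,\omega)=s1_I(\omega)-c
  \qquad\text{for all }\omega\in\Omega.
\end{equation}
By Eqs.~\eqref{eq:match} and~\eqref{eq:trade}, the new state matches $\mu'$ with
offset $\gamma+c$, so the trade costs $c$.

\subsection{The Score of LMSR}

LMSR with liquidity $b>0$ has one security per outcome, so that
$\vtheta\cdot\vphi(\omega)=\theta_\omega$, and its cost function is
$C(\vtheta)=b\log\sum_\omega e^{\theta_\omega/b}$. Substituting
$\theta_\omega=\gamma+b\log\mu(\omega)$ gives $C(\vtheta)=\gamma$ and
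$\partial C/\partial\theta_\omega=\mu(\omega)$. Hence
\begin{equation}\label{eq:logscore}
  S(\mu,\omega)=b\log\mu(\omega)
\end{equation}
is a score for LMSR. The state $\vzero$ matches the uniform distribution.

\subsection{Interval Securities}

Let $N=2^K$ and $\Omega=\{0,1/N,\dots,(N-1)/N\}$. Intervals $I=[\alpha,\beta)$
have endpoints in $\Omega\cup\{1\}$ and length $|I|=\beta-\alpha$, and we
identify them with the outcomes they contain. The operation $\price(I)$ returns
the price of a share of $I$, the operation $\cost(I,s)$ returns the charge for
$s\in\R$ shares, and $\buy(I,s)$ carries out that purchase.

We write $\nvals$ for the number of distinct endpoints in past purchases, and
$\prc(\alpha)$ for the least $k\ge0$ such that $2^k\alpha$ is an integer. As
in~\cite{DWPR21}, arithmetic operations, $\exp$ and $\log$ take unit time. All
time bounds allow an additive constant.

\section{The Log-time LMSR Market Maker}\label{sec:lmsr}

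We first describe the data structure and the two procedures that serve both
markets, and apply them to LMSR.

\subsection{A Price Tree for $[0,1)$}\label{sec:tree}

\begin{definition}[Price Tree]
A \emph{price tree} is a binary tree whose nodes are nonempty intervals. The root
is $[0,1)$, and every inner node is partitioned by its two children. Every
non-root node $y$ has a \emph{weight} $q_y>0$, and the weights of two siblings
sum to one.
\end{definition}

A price tree defines a distribution $\mu$: walk down from the root, entering a
child $y$ with probability $q_y$, and then pick a uniform outcome in the leaf
reached. Thus $q_y=\mu(y\mid z)$ when $y$ is a child of $z$. The tree
\emph{represents} any state that matches $\mu$. The initial tree is the root
alone, which defines the uniform distribution.

Two constant-time changes of shape leave $\mu$ intact. A \emph{split} gives a
leaf $z$ two children $y$ with weights $|y|/|z|$. A \emph{rotation} at $z$
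regroups three adjacent subtrees $z_1,z_2,z_3$ that partition $z$, replacing the
intermediate node $z_2\cup z_3$ by $z_1\cup z_2$; the opposite rotation is
symmetric. We compute $m_i=\mu(z_i\mid z)$, each a product of at most two
weights, and set
\[
  q_{z_1\cup z_2}=m_1+m_2,\qquad q_{z_3}=m_3,\qquad
  q_{z_i}=\frac{m_i}{m_1+m_2}\quad(i=1,2).
\]
This preserves each $m_i$, and therefore $\mu$. The points at which inner nodes
are divided form a binary search tree. If it is an AVL tree~\cite{AVL62}, we call
the price tree \emph{balanced}. For LMSR, we keep a balanced tree whose division
points are the traded endpoints in $(0,1)$.

\subsection{Price Queries}

Say that $I$ \emph{cuts} a node $z$ if $1_I$ is not constant on $z$. Such a node
has an endpoint of $I$ in its interior, so at most two nodes are cut at each
depth. Algorithm~\ref{alg:price} computes $\mu(I\mid z)$ by the law of total
probability, branching only at cut nodes. At the root it returns $\mu(I)$.

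\begin{algorithm}[ht]
\caption{$\textsc{Price}(z)$: the conditional price of $I$ given $z$.}
\label{alg:price}
\begin{algorithmic}[1]
\State \textbf{if} $z$ is a leaf or is not cut by $I$ \textbf{then return}
       $|I\cap z|/|z|$
\State \textbf{return} $\sum_y q_y\cdot\textsc{Price}(y)$, summing over the two
       children $y$ of $z$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:1}
For LMSR, a balanced price tree supports $\price$ in time $\order(\log\nvals)$.
\end{theorem}

\subsection{Buy and Cost Operations}

To execute $\buy(I,s)$, we first \emph{refine} the tree, without changing $\mu$,
until no leaf is cut. We then run Algorithm~\ref{alg:buy} at the root. It treats
each cut node $z$ as a two-outcome LMSR with some liquidity $t_z>0$, from which
the trader buys the amounts needed to pay for the trade in the two children.

\begin{algorithm}[ht]
\caption{$\textsc{Trade}(z)$: buy $s$ shares of $I$ within $z$, assuming no leaf
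is cut.}
\label{alg:buy}
\begin{algorithmic}[1]
\State \textbf{if} $z$ is not cut by $I$ \textbf{then return} the constant value
       of $s1_I$ on $z$
\State $c_y\gets\textsc{Trade}(y)$ for both children $y$ of $z$
\State $c_z\gets t_z\log\sum_y q_y\,e^{c_y/t_z}$
\State $q_y\gets q_y\,e^{(c_y-c_z)/t_z}$ for both children $y$ of $z$
\State \textbf{return} $c_z$
\end{algorithmic}
\end{algorithm}

Write $q$ and $q'$ for the weights before and after the run, and $c_z$ for the
value returned at $z$. By line~3, the new sibling weights again sum to one. Fix
an outcome $\omega$, let $z_0,\dots,z_m$ be the path from the root to the leaf
containing it, and let $z_j$ be the first uncut node on this path. By line~4,
\[
  t_{z_{k-1}}\log\frac{q'_{z_k}}{q_{z_k}}=c_{z_k}-c_{z_{k-1}}
  \qquad\text{for }1\le k\le j.
\]
The weights below $z_j$ do not change, and $c_{z_j}=s1_I(\omega)$ by line~1.
Summing over $k$ proves the following.

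\begin{lemma}\label{lem:tel}
If no leaf is cut, then for any positive liquidities $t_z$,
Algorithm~\ref{alg:buy} produces a price tree such that, along the path of every
outcome $\omega$,
\begin{equation}\label{eq:tel}
  \sum_{k=1}^m t_{z_{k-1}}\log\frac{q'_{z_k}}{q_{z_k}}
  =s1_I(\omega)-c_{\rootnode}.
\end{equation}
\end{lemma}

For LMSR, take $t_z=b$ everywhere. The left side of Eq.~\eqref{eq:tel} is then
$b\log\mu'(\omega)-b\log\mu(\omega)$, where $\mu'$ is the new distribution. So
Eq.~\eqref{eq:tel} is the trade equation for the score~\eqref{eq:logscore}.
Refinement amounts to inserting the two endpoints of $I$ into the AVL tree.

\begin{theorem}\label{thm:2}
For LMSR, a balanced price tree supports $\buy$ and $\cost$ in time
$\order(\log\nvals)$.
\end{theorem}

\paragraph{Remarks.}
Neither procedure refers to $K$, so the precision need not be fixed in advance.
We have not yet used the freedom to vary $t_z$ from node to node. That freedom
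gives the second market.

\section{The Multi-resolution Linearly Constrained Market Maker}\label{sec:lcmm}

We recall the market defined in~\cite{DWPR21}, find its score, and conclude that
Algorithms~\ref{alg:price} and~\ref{alg:buy} implement it.

\subsection{A Score for the Multi-resolution LCMM}

\subsubsection{The Market}

Let $T^*$ be the complete binary tree obtained by bisecting $[0,1)$ down to depth
$K$, and let $\Z_k$ be its set of $2^k$ nodes at level $k$. There is one security
for each of the $2N-1$ nodes $z$, with payoff $1_z$. Each level runs an LMSR with
its own liquidity $b_k>0$, for a combined cost
\[
  \Cx(\vtheta)=\sum_{k=0}^K b_k\log\sum_{z\in\Z_k}e^{\theta_z/b_k}.
\]
The term $k=0$ is simply $\theta_{\rootnode}$. Put $B_\ell=\sum_{k=\ell+1}^K b_k$.
Let $\A$ have a row for each node $z$ and a column for each inner node $y$, with
$A_{yy}=B_{\level(y)}$, with $A_{zy}=-b_{\level(z)}$ for $z\subsetneq y$, and with
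zeros elsewhere. The \emph{multi-resolution LCMM} has the cost function
\[
  C(\vtheta)=\inf_{\veta}\Cx(\vtheta+\A\veta).
\]

\subsubsection{The Score}

Call a bundle \emph{null} if it pays zero in every outcome. All we need to know
about $\A$ is that its columns span the null bundles. The column of a level-$\ell$
node $y$ is null, since it pays $B_\ell-\sum_{k>\ell}b_k=0$ inside $y$ and nothing
outside. The $N-1$ columns are independent, since the rows of the inner nodes,
ordered by level, form a triangular matrix with positive diagonal. Finally, the
null bundles have dimension $(2N-1)-N=N-1$, since the leaf securities can produce
any payoff.

Let $z_0,\dots,z_K$ be the nodes of $T^*$ that contain $\omega$, in order of
level, and define
\begin{equation}\label{eq:score}
  S(\mu,\omega)=\sum_{k=1}^K b_k\log\mu(z_k).
\end{equation}
Suppose that $\vtheta$ matches $\mu$ with offset $\gamma$. Consider the state
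$\vtheta^*$ given by
\begin{equation}\label{eq:star}
  \theta^*_{\rootnode}=\gamma,\qquad
  \theta^*_z=b_k\log\mu(z)\quad(z\in\Z_k,\ k\ge1).
\end{equation}
Eq.~\eqref{eq:match} says that $\vtheta-\vtheta^*$ is null. Hence
$C(\vtheta+\vdelta)$ is the infimum of $\Cx(\vtheta^*+\vdelta+\vnu)$ over null
bundles $\vnu$. Since $\sum_{z\in\Z_k}\mu(z)=1$ at each level, substitution gives
$\Cx(\vtheta^*)=\gamma$ and $\nabla\Cx(\vtheta^*)=\vp$, where
$\vp=(\mu(z))_z=\E_\mu[\vphi]$. Note that $\vp\cdot\vnu=0$ for null $\vnu$.
Bounding the convex function $\Cx$ from below by its tangent at $\vtheta^*$, and
bounding the infimum from above by taking $\vnu=\vzero$, we obtain
\begin{equation}\label{eq:sandwich}
  \gamma+\vp\cdot\vdelta\;\le\;C(\vtheta+\vdelta)\;\le\;\Cx(\vtheta^*+\vdelta)
  \qquad\text{for all }\vdelta.
\end{equation}
At $\vdelta=\vzero$, both outer functions have value $\gamma$ and gradient $\vp$.
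Therefore so does the middle one, which proves the following.

\begin{lemma}\label{lem:score}
Eq.~\eqref{eq:score} defines a score for the multi-resolution LCMM.
\end{lemma}

\subsubsection{A Dyadic Price Tree}\label{sec:dyadic}

Expanding $\mu(z_k)=\prod_{j=1}^k\mu(z_j\mid z_{j-1})$ in Eq.~\eqref{eq:score} and
exchanging the sums gives
\begin{equation}\label{eq:chain}
  S(\mu,\omega)=\sum_{j=1}^K B_{j-1}\log\mu(z_j\mid z_{j-1}).
\end{equation}
Call a price tree \emph{dyadic} if each inner node is divided at its midpoint,
and give its inner nodes the liquidities
\[
  t_z=B_{\level(z)}.
\]
The conditional probabilities in Eq.~\eqref{eq:chain} are the weights $q_{z_j}$
down to the leaf containing $\omega$. Below that leaf they equal $1/2$, both
before and after Algorithm~\ref{alg:buy}. The left side of Eq.~\eqref{eq:tel} is
therefore $S(\mu',\omega)-S(\mu,\omega)$, so \emph{Eq.~\eqref{eq:tel} is again the
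trade equation}.

The state $\vzero$ matches the uniform distribution, with offset
\begin{equation}\label{eq:zero}
  C(\vzero)=(\log2)\sum_{k=1}^K kb_k.
\end{equation}
Any state can be reached from $\vzero$ by buying the securities one at a time.
Each of these is an interval trade, which Algorithm~\ref{alg:buy} carries out on
$T^*$. Hence \emph{every state matches some distribution}. Together with
$S\le0$, this yields both economic guarantees.

\begin{theorem}\label{thm:3}
The multi-resolution LCMM has coherent prices in every state and admits no
arbitrage.
\end{theorem}

\begin{theorem}\label{thm:4}
The worst-case loss of the multi-resolution LCMM equals
$(\log2)\sum_{k=1}^K kb_k$. In particular, if the liquidities come from a
positive sequence with $\sum_{k=1}^\infty kb_k=B^*<\infty$, the loss is at most
$B^*\log2$ for every $K$.
\end{theorem}

\subsection{Price Queries}

A point $\alpha$ is interior to at most one node per level of $T^*$, and to none
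at levels $k\ge\prc(\alpha)$. So $[\alpha,\beta)$ cuts at most
$\prc(\alpha)+\prc(\beta)$ nodes, however deep earlier trades have made the tree.
This bounds the work done by Algorithm~\ref{alg:price}.

\begin{theorem}\label{thm:5}
For the multi-resolution LCMM, a dyadic price tree supports
$\price([\alpha,\beta))$ in time $\order(\prc(\alpha)+\prc(\beta))$. For
$\beta=1$, this is $\order(\prc(\alpha))$.
\end{theorem}

\subsection{Buy and Cost Operations}

We refine a dyadic tree by bisecting cut leaves until none remain, and then run
Algorithm~\ref{alg:buy}. Given $B_0$ and the parameters $b_k$, a new node obtains
its liquidity from its parent's through $B_{\ell+1}=B_\ell-b_{\ell+1}$.

\begin{theorem}\label{thm:6}
For the multi-resolution LCMM, a dyadic price tree supports
$\buy([\alpha,\beta),s)$ and $\cost([\alpha,\beta),s)$ in time
$\order(\prc(\alpha)+\prc(\beta))$. For $\beta=1$, this is $\order(\prc(\alpha))$.
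\end{theorem}

\paragraph{Remarks.}
As in~\cite{DWPR21}, one can dispense with $K$ by using the infinite tails
$B_\ell=\sum_{k>\ell}b_k$. Any finite run is then a run of the $K$-level market,
for any $K$ exceeding the precisions used, with $b_K$ replaced by
$\sum_{k\ge K}b_k$. The theorems apply to that market, and the loss is at most
$(\log2)\sum_{k\ge1}\min\{k,K\}\,b_k\le B^*\log2$.

\section{Discussion and Illustration}

For LMSR, the saving over~\cite{DWPR21} is modest: one weight per node replaces a
share count and a normalization constant. For the multi-resolution LCMM, most of
the original argument disappears. That argument maintains the vector $\veta$ and
proves by induction on levels that the constraints force coherence. It then shows
that an arbitrage trade preserves agreement among finer levels, solves for the
trade that brings one more level into agreement, and adds up the costs of these
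trades. Its loss bound is imported from~\cite{DLP12}. Here
Eqs.~\eqref{eq:tel}, \eqref{eq:sandwich} and~\eqref{eq:chain} replace all of these
steps, and the first of them also handles LMSR.

To see the computation in a small case, let $K=2$ and $b_1=b_2=1$, so that
$B_0=2$ and $B_1=1$. In the initial state, a trader buys $\log7$ shares of
$[0,\frac14)$. The node $[0,\frac12)$ returns $\log(\frac72+\frac12)=\log4$ and
gives its children the weights $\frac78,\frac18$. The root returns the cost
$2\log(\frac22+\frac12)=\log\frac94$ and gives its children the weights
$\frac23,\frac13$. The four quarters now have prices
$\frac7{12},\frac1{12},\frac16,\frac16$. The score has changed by
$\log\frac{28}9=\log7-\log\frac94$ on the first quarter and by $-\log\frac94$ on
the other three, as the trade equation requires.

One question remains outside this argument: can the multi-resolution LCMM also
run in time $\order(\log\nvals)$, regardless of precision? Rotations preserve the
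distribution, but they destroy the correspondence between tree nodes and the
terms of Eq.~\eqref{eq:chain}.

\begin{thebibliography}{99}

\bibitem{ACV13}
J.~Abernethy, Y.~Chen, and J.~W. Vaughan. 2013.
Efficient market making via convex optimization, and a connection to online
learning. \emph{ACM Transactions on Economics and Computation} 1, 2.

\bibitem{AVL62}
G.~M. Adel'son-Vel'ski\u{\i} and E.~M. Landis. 1962.
An algorithm for the organization of information.
\emph{Soviet Mathematics---Doklady} 3, 1259--1263.

\bibitem{BFLP23}
A.~Bhaskara, R.~Frongillo, E.~Lindgren, and M.~Papireddygari.
A general theory of liquidity provisioning for prediction markets.
arXiv:2311.08725.

\bibitem{CGP08}
Y.~Chen, S.~Goel, and D.~M. Pennock. 2008.
Pricing combinatorial markets for tournaments. In \emph{Proc.\ STOC}, 305--314.

\bibitem{CP07}
Y.~Chen and D.~M. Pennock. 2007.
A utility framework for bounded-loss market makers. In \emph{Proc.\ UAI}.

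\bibitem{DLP12}
M.~Dud\'ik, S.~Lahaie, and D.~M. Pennock. 2012.
A tractable combinatorial market maker using constraint generation.
In \emph{Proc.\ ACM EC}.

\bibitem{DWPR21}
M.~Dud\'ik, X.~Wang, D.~M. Pennock, and D.~M. Rothschild. 2021.
Log-time prediction markets for interval securities.
In \emph{Proc.\ AAMAS}. arXiv:2102.07308.

\bibitem{Hanson03}
R.~D. Hanson. 2003. Combinatorial information market design.
\emph{Information Systems Frontiers} 5, 1, 107--119.

\bibitem{Hanson07}
R.~D. Hanson. 2007. Logarithmic market scoring rules for modular combinatorial
information aggregation. \emph{Journal of Prediction Markets} 1, 1.

\bibitem{HWY24}
P.~S. Hossain, X.~Wang, and F.-Y. Yu. 2024.
Designing automated market makers for combinatorial securities: A geometric
viewpoint. arXiv:2411.08972.

\bibitem{Knuth}
D.~E. Knuth. 1998. \emph{The Art of Computer Programming, Volume 3: Sorting and
Searching}. Addison-Wesley.

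\bibitem{Laskey18}
K.~B. Laskey, W.~Sun, R.~D. Hanson, C.~Twardy, S.~Matsumoto, and B.~Goldfedder.
2018. Graphical model market maker for combinatorial prediction markets.
\emph{Journal of Artificial Intelligence Research} 63, 421--460.

\bibitem{MMRZ22}
M.~Martin, P.~Mertikopoulos, T.~Rahier, and H.~Zenati. 2022.
Nested bandits. arXiv:2206.09348.

\bibitem{McFadden78}
D.~McFadden. 1978. Modelling the choice of residential location.
In \emph{Spatial Interaction Theory and Planning Models}. North-Holland.

\bibitem{MS24}
P.~Mertikopoulos and W.~H. Sandholm. 2024.
Nested replicator dynamics, nested logit choice, and similarity-based learning.
arXiv:2407.17815.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

Both algorithms visit only the root and the children of cut nodes, and spend
constant time at each. Their running time is thus linear in the number of cut
nodes. In both markets, the invariant is that the tree represents the current
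state. It holds initially because $\vzero$ matches the uniform distribution.

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

We use the following standard facts~\cite{AVL62}, \cite[Section~6.2.3]{Knuth}. An
AVL tree with $n$ keys has height $\order(\log n)$. A new key can be inserted in
time $\order(\log n)$, by placing it where the search for it ends and then
performing at most two rotations.

The tree has at most $\nvals$ keys, so an interval cuts $\order(\log\nvals)$
nodes. By the invariant, the price of $I$ is $\mu(I)$, which
Algorithm~\ref{alg:price} returns within this time.

For $\buy$, insert each endpoint of $I$ that lies in $(0,1)$ and is not yet a
key. An insertion consists of one split and at most two rotations, so it
preserves $\mu$ (Section~\ref{sec:tree}). Afterwards no leaf is cut. By
Lemma~\ref{lem:tel} with $t_z=b$, Algorithm~\ref{alg:buy} solves the trade
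equation. It therefore restores the invariant and returns the cost. It does not
alter the shape of the tree, which stays balanced. The total time is
$\order(\log\nvals)$. For $\cost$, run $\buy$ while recording the changes to
memory, and then undo them.\qed

\subsection{Proof of Theorem~\ref{thm:3}}

Any state $\vtheta$ matches some $\mu$ (Section~\ref{sec:dyadic}), so
$\nabla C(\vtheta)=\E_\mu[\vphi]$ by Lemma~\ref{lem:score}. By
Eq.~\eqref{eq:sandwich}, every bundle $\vdelta$ costs at least its expected payoff
$\E_\mu[\vdelta\cdot\vphi]$. Since $\mu$ has full support, a purchase that makes
a profit in one outcome makes a loss in another.\qed

\subsection{Proof of Theorem~\ref{thm:4}}

Take any state $\vtheta$ and a distribution $\mu$ that it matches. By
Eq.~\eqref{eq:match} and Lemma~\ref{lem:score}, the loss in outcome $\omega$ is
\[
  \vtheta\cdot\vphi(\omega)-C(\vtheta)+C(\vzero)
  =S(\mu,\omega)+C(\vzero)\le C(\vzero).
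\]
Every $\mu$ is matched by the state in Eq.~\eqref{eq:star}, and
$S(\mu,\omega)\to0$ as $\mu(\omega)\to1$. So the supremum is exactly $C(\vzero)$,
which is given by Eq.~\eqref{eq:zero}.\qed

\subsection{Proof of Theorems~\ref{thm:5} and~\ref{thm:6}}

The interval $I=[\alpha,\beta)$ cuts at most $d=\prc(\alpha)+\prc(\beta)$ nodes of
$T^*$, none of them at level $K$. By the invariant and Lemma~\ref{lem:score}, its
price is $\mu(I)$, which Algorithm~\ref{alg:price} returns in time $\order(d)$.

For $\buy$, descend from the root through the cut nodes, splitting each cut leaf
at its midpoint and continuing into its children. This reaches every cut node,
because the parent of a cut node is cut. It takes time $\order(d)$, preserves
$\mu$, and leaves a dyadic tree with no cut leaf. By Lemma~\ref{lem:tel} and
Eq.~\eqref{eq:chain}, Algorithm~\ref{alg:buy} with $t_z=B_{\level(z)}$ then solves
the trade equation in time $\order(d)$. It therefore restores the invariant and
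returns the cost. For $\cost$, run $\buy$ and undo its changes.\qed

\end{document}
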